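# A direct proof of the Nahm equivalence between doubly periodic instantons and wild harmonic bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki proved that the Nahm transform is an equivalence between instantons with square integrable curvature on $T\times\mathbb C$ and wild harmonic bundles on the dual torus. We give a short proof, for all ranks and all types of singularity. It uses no asymptotic models, filtered bundles, index theorem or Kobayashi–Hitchin correspondence.

## 1. Introduction

Let $\Lambda\subset\mathbb C=\mathbb R^2$ be a lattice and $\Lambda^\vee=\{\tau:\tau\cdot\Lambda\subset2\pi\mathbb Z\}$. Put $T=\mathbb C/\Lambda$ and $T^\vee=\mathbb C/\Lambda^\vee$.

An *$L^2$-instanton* is a Hermitian vector bundle on $T\times\mathbb C$ with a unitary anti-self-dual (ASD) connection whose curvature $F$ is square integrable. A *harmonic bundle* is a solution of Hitchin's equations on $T^\vee\setminus Z$, where $Z$ is a finite set that we are free to enlarge. It is *wild* if the coefficients of the characteristic polynomial of its Higgs field are meromorphic on $T^\vee$. Morphisms are parallel bundle maps, commuting with the Higgs fields and their adjoints in the harmonic case.

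Call an instanton *reduced* if it has no flat summand. Call a harmonic bundle *reduced* if no summand is a flat line bundle on all of $T^\vee$ with constant Higgs field. The transforms annihilate such summands, so any form of the equivalence must exclude them.

**Theorem** (Mochizuki [M]).

1. *A reduced $L^2$-instanton $E$ has a finite asymptotic spectrum $\mathrm{Sp}_\infty(E)\subset T^\vee$. Its Nahm transform $\hat E$ is a reduced wild harmonic bundle on $T^\vee\setminus\mathrm{Sp}_\infty(E)$.*
2. *The Nahm transform of a reduced wild harmonic bundle is a reduced $L^2$-instanton.*
3. *The two transforms are mutually inverse, up to natural unitary isomorphism.*
4. *We have $\int|F_E|^2=8\pi^2\operatorname{rank}\hat E$, and $\mathrm{Sp}_\infty(E)$ is exactly the set of non-removable singularities of $\hat E$.*

**Previous work.** Jardim [J1, J2] and Biquard–Jardim [BJ] treated rank two instantons with quadratic curvature decay. The only proof of the general theorem that I know is in the 127-page paper [M]. It first shows that an $L^2$-instanton is exponentially close to an approximate solution of Hitchin's equations near infinity. It then uses the asymptotic theory of [M′] to extend both kinds of object to filtered bundles. Finally it constructs and inverts an algebraic Nahm transform, compares it with the analytic one, and applies uniqueness of adapted metrics.

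**What is new.** We replace those steps by three short arguments.

* For a reduced object, the matrix coefficients of the Green operator between test sections are bounded, even near singular values of the parameter. The singularities therefore contribute no boundary terms. This gives a Plancherel formula, and then inversion in both directions by a single argument (§§3–4).
* The transform of a wild harmonic bundle has finite rank by a dimension count for sections of polynomial growth. It has finite energy by the Plancherel formula (§5).
* The transform of an instanton is wild by a count of zeros and Rouché's theorem (§6).

We also obtain a criterion for wildness that I have not seen stated (Corollary 7). The fine asymptotic estimates and the algebraic transform of [M] are of independent interest. They are neither used nor reproved here.

**Credits.** The Green operator identities of §2, and the idea of recovering data from the expansion of a Green function, come from ADHM reciprocity [CG]; see also [Sc, BvB, CK, YL]. In §5 we reprove an estimate of Simpson [Si] and use P. Li's form [PL] of the Colding–Minicozzi dimension count. Lemma 5 and the idea of its proof are Mochizuki's; we shorten its derivative estimate.

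**Results used.** We use elliptic regularity, the Kato, Poincaré and Sobolev inequalities, Rellich's theorem, perturbation theory of isolated eigenvalues, and three standard facts.

* **(A)** [U1] An ASD connection with sufficiently small energy on the unit ball of $\mathbb R^4$ satisfies $|F(0)|^2\le C\int|F|^2$.
* **(B)** [U2] A sequence of unitary connections on a bundle over $T$, with curvatures tending uniformly to zero, has a subsequence that converges uniformly, after gauge transformations, to a flat connection.
* **(C)** [SU, Theorem 3.6] A holomorphic map of finite energy from a punctured disc to a compact Kähler manifold extends across the puncture.

## 2. The transform

### A common setting

Let $\Gamma$ be one of the subgroups $\Lambda\times0$ and $\Lambda^\vee\times\mathbb C$ of $\mathbb R^4=\mathbb C^2$. Let $\hat\Gamma=\{\gamma:\gamma\cdot\Gamma\subset2\pi\mathbb Z\}$ be the other one.

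A *$\Gamma$-instanton* is a $\Gamma$-equivariant Hermitian bundle $E$ of finite rank, with an invariant unitary ASD connection, on an open set $\Omega\subset\mathbb R^4$. In the first case we require $\Omega=\mathbb R^4$. In the second, $\Omega$ is the preimage of $T^\vee\setminus Z$ with $Z$ finite.

We identify invariant sections with sections over $M=\Omega/\Gamma$, which is $T\times\mathbb C$ or $T^\vee\setminus Z$. The operators $a_\mu=-i\nabla_\mu$, $1\le\mu\le4$, act on them. In the second case $a_3,a_4$ are Hermitian endomorphisms, and a $\Gamma$-instanton is precisely a harmonic bundle with Higgs field $\Phi=a_3+ia_4$ [H].

In both cases, $E$ is reduced if and only if it has no nonzero parallel section over $\Omega$. To see this, diagonalize the unitary action of $\Gamma$ on the parallel sections.

Fix a smooth nonincreasing function $b$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $Z\subset T^\vee$ finite, put $\varrho=\operatorname{dist}(\cdot,Z)$ and, for large $n$, $\chi_n=b(-n^{-1}\log\varrho)$. These functions vanish near $Z$, increase to $1$ off $Z$, and satisfy
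$$\|d\chi_n\|_{L^2}+\|\partial^2\chi_n\|_{L^1}\to0. \tag{1}$$
Throughout, $\partial^2$ is the Euclidean Laplacian, and repeated Greek indices in a product are summed.

Let $\mathcal C=C_c^\infty(M,E)$ and $H=L^2(M,E)$. Let $H^1$ be the closure of $\mathcal C$ for the norm $(\|h\|^2+\sum\|a_\mu h\|^2)^{1/2}$, and let $H^{-1}\supset H$ be its dual. For $t\in\mathbb R^4$ put
$$Y_\mu=Y_\mu(t)=a_\mu-t_\mu,\qquad \Delta_t=Y_\mu Y_\mu:H^1\to H^{-1}.$$
If $x$ is the coordinate on $\Omega$ and $\gamma\in\hat\Gamma$, then $e^{i\gamma\cdot x}$ is a function on $M$, and
$$Y_\mu(t+\gamma)=e^{i\gamma\cdot x}\,Y_\mu(t)\,e^{-i\gamma\cdot x}. \tag{2}$$

**Lemma 1.** (a) *A smooth section $h$ with $h,a_\mu h\in H$ lies in $H^1$. In particular, enlarging $Z$ does not change $H^1$.*

(b) *If $E$ is reduced and $K\subset M$ is compact, then*
$$\int_K|h|^2\le C_K\langle\Delta_th,h\rangle\qquad\text{for all }h\in H^1,\ t\in\mathbb R^4 .$$

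*Proof.* (a) On $T\times\mathbb C$, with coordinates $(z,w)$, multiply by $b(|w|/R)$ and let $R\to\infty$. On $T^\vee\setminus Z$, the bounded sections $h(1+|h|^2/n)^{-1/2}$ tend to $h$ in the $H^1$ norm by dominated convergence. A bounded $h$ is the limit of $\chi_nh$ by (1).

(b) If $M=T^\vee\setminus Z$ and $(t_3,t_4)$ is large, then $|h|^2\le|Y_3h|^2+|Y_4h|^2$ on $K$. So in both cases (2) lets us assume that $t$ is bounded.

If the inequality fails, there are $t_n\to t$ and $h_n$ with $\int_K|h_n|^2=1$ and $Y_\mu(t_n)h_n\to0$ in $H$. Since $M$ is connected, the Kato and Poincaré inequalities bound $h_n$ in $L^2_{\rm loc}$, and hence in $W^{1,2}_{\rm loc}$. By Rellich's theorem a subsequence converges in $L^2_{\rm loc}$ to some $h\ne0$ with $Y_\mu(t)h=0$. Then $e^{-it\cdot x}h$ is parallel on $\Omega$, a contradiction. ∎

### Dirac operators

Let $S=\mathbb C^2$ and take the unit quaternions
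$$e_1=1,\quad e_2=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad e_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad e_4=\begin{pmatrix}0&i\\i&0\end{pmatrix}.$$
They satisfy $e_\mu^*e_\nu+e_\nu^*e_\mu=e_\mu e_\nu^*+e_\nu e_\mu^*=2\delta_{\mu\nu}$ and $e_\mu e_\nu^*e_\mu=-2e_\nu$. With $A=Y_1+iY_2$ and $B=Y_3+iY_4$, put
$$D=D_t=e_\mu Y_\mu=\begin{pmatrix}A&-B^*\\B&A^*\end{pmatrix}:S\otimes H^1\to S\otimes H .$$
The ASD equations are $[A,B]=0$ and $[A,A^*]+[B,B^*]=0$. They say that $D^*D=\Delta_t$.

The kernel of $D^*:S\otimes H\to S\otimes H^{-1}$ consists of all smooth $L^2$ solutions of $D^*\psi=0$. The difference $DD^*-\Delta_t$ is an endomorphism of norm at most $C|F|$. So for such $\psi$ and real $\chi\in C^\infty_c(M)$,
$$\langle\Delta_t(\chi\psi),\chi\psi\rangle\le\int(|d\chi|^2+C|F|\chi^2)|\psi|^2. \tag{3}$$

Call $t$ *regular* if $\langle\Delta_th,h\rangle\ge c\|h\|^2$ for some $c>0$. At regular points $G=G_t=\Delta_t^{-1}:H^{-1}\to H^1$ exists and depends smoothly on $t$. The operator
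$$P=P_t=1-DGD^*$$
is the orthogonal projection onto $\ker D^*$. Its partial trace over $S$ is $N=2-2Y_\mu GY_\mu$. Differentiating in $t$, and using $\partial_\mu D=-e_\mu$ and $e_\mu^*D+D^*e_\mu=2Y_\mu$, we get
$$\partial_\mu G=2GY_\mu G,\qquad \partial^2G=-4GNG,\qquad \partial_\mu P=Pe_\mu GD^*+DGe_\mu^*P. \tag{4}$$
Since $e_\mu GD^*e_\mu=-2e_\mu GY_\mu$ and $PD=0$, it follows that
$$P\,\partial_\mu(PG)\,e_\mu=0,\qquad P\,\partial_\mu(P\,\partial_\mu P)=-4PG. \tag{5}$$

Call $E$ *admissible* if it is reduced and every $t\in\hat\Omega$ is regular with $P_t$ of finite rank, for some domain $\hat\Omega$ of the kind required for a $\hat\Gamma$-instanton. Its *Nahm transform* is the bundle $\hat E_t=\ker D_t^*$ on $\hat\Omega$, with the $L^2$ metric and the connection $P\,d$. By (4), its curvature is
$$\hat F_{\mu\nu}=P[\partial_\mu P,\partial_\nu P]P=P(e_\mu e_\nu^*-e_\nu e_\mu^*)GP. \tag{6}$$
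This is ASD because $e_1e_2^*+e_3e_4^*=e_1e_3^*+e_4e_2^*=e_1e_4^*+e_2e_3^*=0$.

By (2), multiplication by $e^{i\gamma\cdot x}$ defines an action of $\hat\Gamma$ preserving the metric and connection. The action is smooth, since the vectors $P_tv$ with $v\in S\otimes\mathcal C$ span $\hat E_t$, and $e^{i\gamma\cdot x}P_tv=P_{t+\gamma}(e^{i\gamma\cdot x}v)$. Thus $\hat E$ is a $\hat\Gamma$-instanton.

A morphism and its adjoint commute with the $a_\mu$, hence with $G$ and $P$. So the transform is a functor, and the maps constructed below are natural.

These are the transforms of [M], whose coordinate on $T^\vee$ is $\zeta=i\tau/2$ and whose Higgs field is $\theta=-\Phi\,d\zeta$. Indeed, $D^*\psi=0$ says that $\psi_1d\bar z+\psi_2d\bar w$ is closed and coclosed for $\bar\partial-\zeta\,d\bar z$. On the other side, it says the same of $\psi_1d\bar\zeta+\psi_2d\zeta$ for $\bar\partial+z\,d\bar\zeta+\theta+w\,d\zeta$.

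## 3. A Plancherel formula

Let $E$ be admissible. Put $\varepsilon=s_1\otimes s_2-s_2\otimes s_1$, where $s_1,s_2$ is the standard basis of $S$. Then $(q^*\otimes1)\varepsilon=(1\otimes q)\varepsilon$ for every quaternion $q$. For $h\in H$, define sections of $S\otimes\hat E$ over $\hat\Omega$ by
$$Jh(t)=(1\otimes P_t)(\varepsilon\otimes h),\qquad Uh(t)=(1\otimes P_t)(\varepsilon\otimes G_th).$$

**Proposition 2.** *Let $h\in\mathcal C$.*

(a) *On $\hat\Omega$ we have $(e_\mu^*\otimes\nabla_\mu)Uh=0$ and $-\nabla_\mu\nabla_\mu Jh=4Uh$.*

(b) *The sections $(1+|t|)Uh$, $Jh$ and $\nabla Jh$ are square integrable on $\mathbb R^4$, and*
$$\int_{\mathbb R^4}|Uh|^2=\pi^2\|h\|^2,\qquad\int_{\mathbb R^4}t_\mu|Uh|^2=\pi^2\langle a_\mu h,h\rangle .$$

*The first formula in (b) holds for all $h\in H$. Moreover, $\hat E$ is reduced.*

*Proof.* Part (a) follows from (5) and the property of $\varepsilon$.

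For (b), put $g_h(t)=\langle G_th,h\rangle$. Since $|Uh|^2=\langle NGh,Gh\rangle$, formula (4) gives
$$-\partial^2g_h=4|Uh|^2 \tag{7}$$
on $\hat\Omega$. By Lemma 1(b), the function
$$g_h(t)=\sup_{0\neq f\in H^1}\frac{|\langle h,f\rangle|^2}{\langle\Delta_tf,f\rangle}$$
is *bounded* on $\hat\Omega$.

If $\hat\Omega\ne\mathbb R^4$, test (7) against $\chi_n\eta$, where $0\le\eta\in C_c^\infty(\mathbb R^4)$ and $\chi_n$ cuts off the complement of $\hat\Omega$. By (1) and monotone convergence, $|Uh|^2$ is locally integrable and (7) holds on all of $\mathbb R^4$ in the sense of distributions.

Next we expand $g_h$ at infinity. Put $h_t=\Delta_0h-2t_\mu a_\mu h$, so that
$$|t|^2h=\Delta_th-h_t. \tag{8}$$
Then
$$|t|^4g_h(t)=|t|^2\|h\|^2-\langle h_t,h\rangle+\langle G_th_t,h_t\rangle .$$
The last term is at most $C(g_{\Delta_0h}+|t|^2\sum g_{a_\mu h})=O(|t|^2)$. Hence $g_h=O(|t|^{-2})$ for every $h\in\mathcal C$, and so the last term is in fact $O(1)$. Normalizing $\|h\|=1$ and putting $m_\mu=\langle a_\mu h,h\rangle$, we obtain
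$$g_h(t)=|t|^{-2}+2(t\cdot m)|t|^{-4}+O(|t|^{-4})=|t-m|^{-2}+O(|t|^{-4}).$$

By (7), $-\partial^2(g_h-|t-m|^{-2})=4|Uh|^2-4\pi^2\delta_m$. Test this against $\ell(t)\,b(|t|/R)$ with $\ell$ affine. The Laplacian of the test function is $O(1/R)$ and is supported in $R\le|t|\le2R$. Therefore
$$\int\ell(t)\,b(|t|/R)\,|Uh|^2=\pi^2\ell(m)+O(1/R).$$
Taking $\ell=1$ gives the first formula, which extends to $H$ by density. The second follows once we know that $|t|\,Uh\in L^2$.

Write $D_t=D_0-q$ with $q=t_\mu e_\mu$. From $P_tD_t=0$ we get $P_tv=P_t(D_0q^{-1})^nv$ for $v\in S\otimes\mathcal C$ and every $n$. Thus $Jh$ is bounded and rapidly decreasing. By (8) and (4),
$$|t|^2Uh=Jh-U(\Delta_0h)+2t_\mu U(a_\mu h),$$
$$\nabla_\mu Jh=(e_\nu e_\mu^*\otimes1)\bigl(U(a_\nu h)-t_\nu Uh\bigr).$$
These show in turn that $|t|\,Uh$ and $\nabla Jh$ are square integrable. This proves (b).

Finally, let $\sigma$ be a parallel section of $\hat E$ over $\hat\Omega$. Then $(1\otimes\sigma^*)Uh\in L^2(\mathbb R^4,S)$ is annihilated by $e_\mu^*\partial_\mu$ on $\hat\Omega$, and hence on $\mathbb R^4$ by (1). Its Fourier transform therefore vanishes. So $\sigma(t)$ is orthogonal to the dense subspace $S\otimes G_t\mathcal C$, and $\sigma=0$. ∎

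## 4. Inversion

**Proposition 3.** *If $E$ and $\hat E$ are admissible, then the transform $E''$ of $\hat E$ is naturally unitarily isomorphic to $E$ on their common domain.*

*Proof.* Hats denote the objects attached to $\hat E$, with $x$ now playing the role of the parameter.

**Step 1: kernels.** For a linear map $k=(k_1,k_2):X\to S\otimes X'$ of Hermitian spaces, put $k^\dagger=(-k_2^*,k_1^*):X'\to S\otimes X$. This operation is conjugate-linear, and
$$k^{\dagger\dagger}=-k,\qquad(k\circ f)^\dagger=(1\otimes f^*)k^\dagger .$$
Define $j(t,x),u(t,x):E_x\to S\otimes\hat E_t$ by
$$j(t,x)^\dagger\psi=\psi(x),\qquad u(t,x)^\dagger\psi=(G_t\psi)(x).$$
They are smooth in $(t,x)$ by elliptic regularity. They are the integral kernels of $J$ and $U$.

By (2), the maps $j_x(t)=e^{it\cdot x}j(t,x)$ and $u_x(t)=e^{it\cdot x}u(t,x)$ are $\hat\Gamma$-invariant in $t$. So $j_x$ and $u_x$ send $E_x$ to smooth sections of $S\otimes\hat E$ over $\hat M$. Since $h$ is arbitrary in Proposition 2(a), we have the differential equations
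$$\hat D_x^*u_x=0,\qquad\hat\Delta_xj_x=4u_x. \tag{9}$$

**Step 2: isometry.** Let $\varphi(t,x)\in S\otimes\hat E_t$ be smooth and $\hat\Gamma$-invariant in $t$. Suppose that $e^{-it\cdot x}\varphi$ descends to $x\in M$ and vanishes for $x$ outside a compact subset of $M$. The group $\hat\Gamma$ is the Pontryagin dual of $\mathbb R^4/\Gamma$. Plancherel's theorem on each coset $t+\hat\Gamma$, followed by integration over $\hat M$, gives
$$\int_{\mathbb R^4}\Bigl|\int_Me^{-it\cdot x}\varphi(t,x)\,dx\Bigr|^2dt=\kappa\int_M\|\varphi(\cdot,x)\|^2_{L^2(\hat M)}\,dx. \tag{10}$$
Here $\kappa=4\pi^2|T|$ if $M=T\times\mathbb C$, and $\kappa=|T^\vee|$ otherwise. In particular $\kappa\hat\kappa=(2\pi)^4$.

Take $\varphi=u_xh(x)$ with $h\in\mathcal C$ arbitrary. Proposition 2(b) and (9) show that
$$W_x=\frac{\sqrt\kappa}{\pi}\,u_x:E_x\to E''_x$$
is an isometric embedding for almost every $x$.

Now take $\varphi=j_xh(x)$ and $\varphi=(\hat a_\mu-x_\mu)j_xh(x)$. The left sides of (10) are $\int|Jh|^2$ and $\int|\nabla_\mu Jh|^2$, which are finite. By Lemma 1(a), $j_x$ takes values in $S\otimes\hat H^1$ for almost every $x$. So (9) gives
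$$j_x=4\hat G_xu_x\quad\text{for almost every }x. \tag{11}$$

**Step 3: surjectivity.** Apply the same construction to $\hat E$. Its kernel $\hat u(x,t):\hat E_t\to S\otimes E''_x$ is given by $\hat u(x,t)^\dagger\xi=(\hat G_x\xi)(t)$. For almost every $t$, the formula
$$(\hat W_t\psi)(x)=\frac{\sqrt{\hat\kappa}}{\pi}\,e^{it\cdot x}\,\hat u(x,t)\psi$$
defines an isometric embedding of $\hat E_t$ in $L^2(M,S\otimes E'')$.

Equation (11) says that $\hat u(x,t)^\dagger u_x=\frac14e^{it\cdot x}j(t,x)$. Applying $\dagger$ and using $\sqrt{\kappa\hat\kappa}=4\pi^2$, we find
$$(1\otimes W_x^*)(\hat W_t\psi)(x)=-\psi(x).$$
Both $\hat W_t\psi$ and $\psi$ have $L^2$ norm $\|\psi\|$, and $W_x$ is an isometry. Hence $(\hat W_t\psi)(x)$ lies in $S\otimes\operatorname{im}W_x$ for almost every $x$.

By Fubini's theorem, for almost every $x$ the map $\hat u(x,t)$ takes values in $S\otimes\operatorname{im}W_x$ for almost every $t$. For such $x$, any $\xi\in E''_x$ orthogonal to $\operatorname{im}W_x$ satisfies $(\hat G_x\xi)(t)=\hat u(x,t)^\dagger\xi=0$ almost everywhere. So $\xi=0$, and $W_x$ is unitary.

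**Step 4: the connection.** For $h\in\mathcal C$ write $Wh(x)=W_xh(x)$. Integration by parts in $x$ gives
$$t_\mu Uh(t)=\int_Me^{-it\cdot x}\,(-i\partial_{x_\mu})\bigl(u_x(t)h(x)\bigr)\,dx .$$
By (10) and Proposition 2(b), the $S\otimes\hat H$-valued function $Wh$ has weak derivatives in $L^2_{\rm loc}$. Polarizing both formulas gives
$$\int_M\langle-i\partial_\mu Wh,Wh'\rangle\,dx=\langle a_\mu h,h'\rangle\qquad(h,h'\in\mathcal C).$$
Thus $W^*\partial_\mu(Wh)=\nabla_\mu h$. By Step 3, $W_xW_x^*=\hat P_x$, so $\nabla''_\mu(Wh)=W\nabla_\mu h$.

The bounded measurable section $W$ of $\operatorname{Hom}(E,E'')$ is therefore weakly parallel. It agrees almost everywhere with a smooth parallel section, which is unitary and $\Gamma$-equivariant. ∎

It remains to show that the two kinds of object are admissible and that the transform exchanges them.

## 5. From harmonic bundles to instantons

Let $V$ be a reduced harmonic bundle of rank $k$ on $T^\vee\setminus Z$. We write $\tau$ for a point of $T^\vee$ and $x=(z,w)$ for the parameter.

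**Proposition 4.** (a) *Every $x\in\mathbb R^4$ is regular.*

(b) *If $V$ is wild, then $P_x$ has finite rank.*

(c) *If $P_x$ has finite rank, then $\hat V$ is a reduced $L^2$-instanton.*

*Proof.* (a) Fix a closed disc $K\subset T^\vee\setminus Z$. The Sobolev and Poincaré inequalities on the compact torus, Kato's inequality and Lemma 1(b) give
$$\|h\|_{L^4}^2\le C\Bigl(\bigl\|d|h|\bigr\|^2+\int_K|h|^2\Bigr)\le C'\langle\Delta_xh,h\rangle, \tag{12}$$
uniformly in $x$. This proves (a). Since $P_x$ is norm continuous, its rank is independent of $x$.

(b) Choose $x$ so that $B=\Phi-w$ is invertible somewhere. The meromorphic function $\det B$ has finitely many zeros. Enlarge $Z$ so that it contains them and is nonempty.

*Polynomial growth.* Put $q=|\Phi|^2$. Hitchin's equations give $\partial^2q=2|\nabla\Phi|^2+|[\Phi,\Phi^*]|^2$. A normal nilpotent matrix is zero. So by homogeneity and compactness, $q^2\le C(|[\Phi,\Phi^*]|^2+L^4)$ whenever $L$ bounds the moduli of the eigenvalues of $\Phi$.

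On a disc $|\tau-\tau_0|\le\rho$ with such a bound $L$, we therefore have $\partial^2q\ge cq^2-L^4$. Let $\eta=(1-|\tau-\tau_0|^2/\rho^2)^2$. At an interior maximum of $\eta q$,
$$0\ge\eta\,\partial^2(\eta q)=\eta^2\partial^2q+q\,(\eta\,\partial^2\eta-2|d\eta|^2)\ge c(\eta q)^2-L^4-C\rho^{-2}\eta q .$$
Hence $|\Phi(\tau_0)|\le C(L+\rho^{-1})$. For $\tau_0$ near $Z$, take $\rho=\varrho(\tau_0)/2$. Wildness bounds $L$ by a power of $\rho^{-1}$. Thus $|\Phi|$ is bounded by a power of $\varrho^{-1}$ near $Z$. By Cramer's rule, so is $|B^{-1}|$.

*The dimension count.* Given $\psi\in\ker D_x^*$, put $s=B^{-1}\psi_2$. Since $A\psi_2=B\psi_1$ and $[A,B]=0$, we have $\psi=(As,Bs)=D(s,0)$. So $\psi\mapsto s$ is injective, and $\Delta_xs=0$ on $T^\vee\setminus Z$. In particular
$$\partial^2|s|^2=2\textstyle\sum|Y_\mu s|^2\ge0.$$

For large $j$, put $R_j=\{2^{-j-1}\le\varrho\le2^{-j}\}$ and $Q_j(s)=4^j\int_{R_j}|s|^2$. The bound on $B^{-1}$ gives $Q_j(s)\le C2^{mj}\|\psi\|^2$ for a fixed $m$.

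The mean value inequality gives $|s|^2\le CQ_{j+1}(s)$ on the middle circles of $R_{j+1}$. By the maximum principle, the same bound holds on the compact region outside these circles, which contains $R_j$.

Consider an $n$-dimensional space of such sections $s$. The last bound shows that $Q_j$ is positive definite on it for large $j$. Let $s^1,\dots,s^n$ be a $Q_{j+1}$-orthonormal basis. Evaluation at a point has rank at most $k$, so $\sum_i|s^i|^2\le Ck$ on $R_j$. Hence $\sum_iQ_j(s^i)\le C_0$, with $C_0$ independent of $j$ and $n$. The arithmetic–geometric mean inequality gives
$$\det Q_j\le(C_0/n)^n\det Q_{j+1}$$
in any fixed basis. But $\det Q_j=O(2^{mnj})$ as $j\to\infty$. Therefore $n\le2^mC_0$.

(c) Now $V$ is admissible, and $\hat V$ is reduced by Proposition 2. Put $\alpha(x)=\operatorname{Tr}(P_xG_x^2)$. This equals $\sum|Uh(x)|^2$, where $h$ runs over any orthonormal basis of $H$.

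Choose a measurable, pointwise orthogonal frame $f_1,\dots,f_k$ of $V$ with $|f_l|^2=1/|T^\vee|$. The sections $e^{i\lambda\cdot\tau}f_l$, $\lambda\in\Lambda$, form an orthonormal basis of $H$. By (2), $|U(e^{i\lambda\cdot\tau}f_l)(x)|=|Uf_l(x-\lambda)|$. So Proposition 2 gives
$$\int_{T\times\mathbb C}\alpha=\sum_{l=1}^k\int_{\mathbb R^4}|Uf_l|^2=\pi^2k. \tag{13}$$
By (6), the curvature of $\hat V$ satisfies, in Hilbert–Schmidt norms,
$$|F|^2=\sum_{\mu<\nu}|F_{\mu\nu}|^2=8\sum_{\mu=2}^4\|Pe_\mu GP\|_{HS}^2\le24\alpha. \tag{14}$$
Hence $F\in L^2$. ∎

## 6. From instantons to harmonic bundles

Let $E$ be a reduced $L^2$-instanton of rank $r$. Put $T_w=T\times\{w\}$ and $\epsilon(w)=\max_{T_w}|F|$. By (A), $\epsilon\in L^2(\mathbb C)$ and $\epsilon(w)\to0$ as $w\to\infty$.

Let $A_w$ be the operator $a_1+ia_2=-2i\nabla_{\bar z}$ on $L^2(T_w,E)$. By (2), its spectrum is invariant under $\Lambda^\vee$.

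**Lemma 5.** *For large $|w|$, the spectrum of $A_w$ modulo $\Lambda^\vee$ consists of $r$ eigenvalues, counted with algebraic multiplicity. The resulting point $\phi(w)\in\operatorname{Sym}^rT^\vee$ has a limit as $w\to\infty$.*

*Proof.* Let $w_n\to\infty$. By (B), after passing to a subsequence and changing gauge, the connections on $T_{w_n}$ converge uniformly to a sum of $r$ flat line bundles. The limit operator $A_\infty$ has an orthonormal basis of eigenvectors, with $r$ eigenvalues modulo $\Lambda^\vee$. Since $\|A_{w_n}-A_\infty\|\to0$, for fixed $\delta>0$ and large $n$ we have
$$\|(A_{w_n}-\tau)^{-1}\|\le2/\delta\quad\text{whenever }\operatorname{dist}(\tau,\operatorname{spec}A_\infty)\ge\delta. \tag{15}$$

Identify the bundles $E|_{T_w}$ for $w$ near $w_n$ by radial parallel transport from $w_n$. At $w=w_n$ we then have
$$\partial_{\bar w}A_w=-2i[\nabla_{\bar w},\nabla_{\bar z}]=0,\qquad\|\partial_wA_w\|\le C\epsilon(w_n).$$

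Fix a small circle around an eigenvalue of $A_\infty$ of multiplicity $r'$. For large $n$ and $w$ near $w_n$, the Riesz projection $\Pi_w=\frac1{2\pi i}\oint(\tau-A_w)^{-1}d\tau$ has rank $r'$. So $\phi$ is defined near $w_n$, and $\phi(w_n)$ tends to the spectrum of $A_\infty$.

Take one such circle for each distinct eigenvalue modulo $\Lambda^\vee$. The power sums $p_m=\operatorname{Tr}(A_w^m\Pi_w)$, $1\le m\le r'$, are the coordinates of $\phi(w)$ in a fixed holomorphic chart of the projective manifold $\operatorname{Sym}^rT^\vee$. They are smooth in $w$, and
$$dp_m=m\operatorname{Tr}(A_w^{m-1}\Pi_w\,dA_w).$$
By (15), the operators $A_{w_n}^{m-1}\Pi_{w_n}$, of rank at most $r$, are uniformly bounded. So $\bar\partial\phi(w_n)=0$ and $|d\phi(w_n)|\le C\epsilon(w_n)$ for large $n$.

Every sequence tending to infinity has a subsequence with these properties. Arguing by contradiction, $\phi$ is defined and holomorphic for all large $|w|$, with $|d\phi|\le C\epsilon$. Thus $\phi$ has finite energy, and (C) applies. ∎

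As in [M], $\mathrm{Sp}_\infty(E)$ is defined to be the support of $\phi(\infty)$. The proof shows that it is the spectrum of every flat limit $A_\infty$.

**Proposition 6.** *The instanton $E$ is admissible, with $\hat\Omega$ the preimage of $T^\vee\setminus\mathrm{Sp}_\infty(E)$, and $\hat E$ is wild.*

*Proof. Admissibility.* By (2) we may take $t=(\tau,0)$ with $\tau\notin\mathrm{Sp}_\infty(E)$. By (15), $(A_w-\tau)^{-1}$ is uniformly bounded for $|w|\ge R$, for some $R$. So $\int_{|w|\ge R}|h|^2\le C\langle\Delta_th,h\rangle$. Lemma 1(b) handles $|w|\le R$. Hence $t$ is regular.

Let $\psi\in\ker D_t^*$. Letting $\chi\to1$ in (3) gives $\psi\in S\otimes H^1$ and $\|\psi\|^2_{H^1}\le C\int|F||\psi|^2$. Since $F\to0$ at infinity, we get $\|\psi\|_{H^1}^2\le C\int_K|\psi|^2$ for a fixed compact $K$. By Rellich's theorem the kernel is finite dimensional.

*Eigenvalues of the Higgs field.* Differentiating the smooth action of $\hat\Gamma$ shows that $w\psi\in L^2$ and that the Higgs field of $\hat E$ is $\Phi\psi=P(w\psi)$. We claim:

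> If $w_0$ is an eigenvalue of $\Phi(\tau)$, then $\tau$ is an eigenvalue of $A_{w_0}$.

Let $\psi\neq0$ satisfy $P((w-w_0)\psi)=0$. We have $D^*((w-w_0)\psi)=(-2i\psi_2,0)$. So the smooth $L^2$ section $f=-2iG\psi_2$ satisfies
$$(w-w_0)\psi=D(f,0)=(Af,Bf).$$
In particular $f|_{T_{w_0}}\in\ker(A_{w_0}-\tau)$.

Suppose that this restriction is zero. Then $f_1=f/(w-w_0)$ is locally bounded and square integrable, and $\psi=D(f_1,0)$ off $T_{w_0}$. For a compactly supported cutoff $\chi(w)$ vanishing near $w_0$,
$$\int\chi|\psi|^2=\langle(f_1,0),D^*(\chi\psi)\rangle\le\int|d\chi|\,|f_1|\,|\psi| .$$
With $\chi=b(|w|/n)-b(n|w-w_0|)$, the right side tends to zero as $n\to\infty$. This gives $\psi=0$, a contradiction, and proves the claim.

*Wildness.* The function $p(\tau,w)=\det(w-\Phi(\tau))$ is holomorphic. By the claim and Lemma 5, there is $R$ such that, for $|w|>R$, the function $p(\cdot,w)$ has at most $r$ distinct zeros in $T^\vee\setminus\mathrm{Sp}_\infty(E)$.

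Choose $w_0$ with $|w_0|>R$ for which the number of distinct zeros is largest. Surround these zeros by disjoint closed discs in $T^\vee\setminus\mathrm{Sp}_\infty(E)$. By Rouché's theorem there is $\delta>0$ such that, for $|w-w_0|<\delta$, we have $|w|>R$ and $p(\cdot,w)$ has a zero in each disc. By maximality it has no zeros elsewhere.

Thus, near $\mathrm{Sp}_\infty(E)$, the eigenvalues of $(\Phi-w_0)^{-1}$ are bounded by $1/\delta$. The coefficients of its characteristic polynomial extend holomorphically, and its determinant is not identically zero. Hence the coefficients of the characteristic polynomial of $\Phi$ are meromorphic. ∎

**Proof of parts 1–3 of the Theorem.** Part 1 follows from Lemma 5 and Propositions 6 and 2. Part 2 is Proposition 4. Every object of either kind is therefore admissible and has admissible transform. Proposition 3 gives part 3. ∎

**Corollary 7.** *A reduced harmonic bundle on $T^\vee\setminus Z$ is wild if and only if its space of $L^2$ harmonic one-forms is finite dimensional.*

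*Proof.* This space is $\ker D_0^*$, so one direction is Proposition 4(b). Conversely, if it is finite dimensional, then $\hat V$ is a reduced $L^2$-instanton by Proposition 4(c). Its transform is wild by Proposition 6 and is isomorphic to $V$ by Proposition 3. ∎

## 7. The charge and the singular set

We prove part 4. By part 3 we may assume $E=\hat V$, and we use the notation of §5.

**The charge.** We use a version of Osborn's formula for the action density in the ADHM construction. Put $\beta=\operatorname{Tr}(PGPG)$ and $\omega=\operatorname{Tr}(PGNG)$. Since $e_\mu^*Pe_\mu=2N$, formula (14) reads $|F|^2=16\omega-8\beta$. From (4) and (5),
$$\partial^2P=-4(PG+GP)+4DGNGD^* .$$
We also have $\operatorname{tr}_S(D^*GD)=2-N$ and $e_\mu D^*GY_\mu=1-N+P$. Therefore
$$\operatorname{Tr}(G\,\partial^2P)=\operatorname{Tr}(P\,\partial^2G)=-4\omega,\qquad 2\operatorname{Tr}(\partial_\mu P\,\partial_\mu G)=8(\alpha-\omega+\beta).$$
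Adding these three terms gives
$$\partial^2\operatorname{Tr}(PG)=8\alpha-|F|^2.$$
The function $\operatorname{Tr}(PG)$ is bounded by (12). Integrate against $b(n^{-1}\log|w|)$, whose Laplacian tends to zero in $L^1(T\times\mathbb C)$. By (13), $\int|F|^2=8\pi^2k$.

**The singular set.** By parts 1 and 3, $V$ extends smoothly to $T^\vee\setminus\mathrm{Sp}_\infty(E)$. It remains to show that $\mathrm{Sp}_\infty(E)\subset Z$ whenever $V$ is defined on $T^\vee\setminus Z$.

Let $\tau^0\in\mathrm{Sp}_\infty(E)$. A flat limit as in Lemma 5 provides $w_n\to\infty$ and sections $\psi_n$ of $E|_{T_{w_n}}$, of pointwise norm one, with $(-i\nabla_\mu-\tau^0_\mu)\psi_n\to0$ uniformly for $\mu=1,2$. Regard $\psi_n(z)$ as a unit vector in $\ker D^*_{(z,w_n)}\subset S\otimes H$. Then $\psi_n(z+\lambda)=e^{i\lambda\cdot\tau}\psi_n(z)$ for $\lambda\in\Lambda$.

For real $\chi\in C_c^\infty(T^\vee\setminus Z)$, inequality (3) applied to $V$ gives $\|\chi\psi_n(z)\|=O(1/|w_n|)$, uniformly in $z$. So the $L^2$ mass of $\psi_n(z)$ concentrates on $Z$, and $\|\psi_n(z)\|_{L^{4/3}}\to0$. By (4) and the dual of (12),
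$$\|(1-P)\partial_\mu\psi_n\|^2=\langle G\psi_n,\psi_n\rangle\le C\|\psi_n\|^2_{L^{4/3}}\to0 .$$
Hence $(-i\partial_\mu-\tau^0_\mu)\psi_n\to0$ uniformly in $z$. Integrating from $0$ to $\lambda$ gives
$$(e^{i\lambda\cdot\tau}-e^{i\lambda\cdot\tau^0})\,\psi_n(0)\to0\quad\text{in }L^2 .$$
Applying this to two generators of $\Lambda$ shows that the mass of $\psi_n(0)$ concentrates at $\tau^0$. Therefore $\tau^0\in Z$. ∎
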